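\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2cm]{geometry}

\newtheorem{thmi}{Theorem}
\newtheorem{cori}[thmi]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\chart}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\DeclareMathOperator{\Tame}{Tame}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\SL}{SL}

\title{The dynamical spectrum of the tame group\\ of an affine quadric threefold}
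\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine all the dynamical degrees of tame automorphisms of the affine quadric threefold $\SL_2$. They are the positive integers together with an explicit family of quadratic Perron numbers. The smallest one above $1$ is the golden ratio. This gives the optimal form of the gap $4/3$ obtained by Dang, and disproves his conjecture that these dynamical degrees are integers.
\end{abstract}

\section*{Introduction}

Let $f$ be a birational transformation of a projective variety. The exponential growth rate of the degrees of its iterates is its first dynamical degree $\lambda_1(f)$. Given a group of such transformations, one would like to know which numbers arise in this way.

In dimension two much is known. Polynomial automorphisms of the plane give exactly the positive integers (\cite{FM}). Birational maps of surfaces give only $1$, Pisot numbers and Salem numbers (\cite{DiF,BC}). For polynomial endomorphisms of the plane, the growth rate is an algebraic integer of degree at most two (\cite{FJ}).

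In dimension three, Blanc and van Santen \cite{BvS} computed the dynamical degrees of the affine-triangular automorphisms of $\mathbb{A}^3$, and Dang and Favre \cite{DaF} proved that those of all automorphisms of $\mathbb{A}^3$ are algebraic. We give a complete answer for the tame group of the quadric
\[
Q=\{x_1x_4-x_2x_3=1\}\subset\mathbb{A}^4,
\]
over an algebraically closed field of characteristic zero. This group $\Tame(Q)$, introduced in \cite{LV}, is generated by the orthogonal group $\mathrm{O}_4$ and the maps
\[
(x_1,x_2,x_3,x_4)\mapsto\big(x_1,\ x_2,\ x_3+x_1P(x_1,x_2),\ x_4+x_2P(x_1,x_2)\big),
\]
where $P$ is a polynomial. The degree of a regular function on $Q$ is the least degree of a polynomial representing it, and $\deg(f)$ is the largest degree of a component of $f$. By submultiplicativity,
\[
\lambda_1(f)=\lim_n\deg(f^n)^{1/n}=\inf_n\deg(f^n)^{1/n}.
\]

Dang \cite[Theorem 1]{Da} showed that for a tame $f$ the sequences $\deg(f^n)$ and $\deg(f^{-n})$ are both bounded, or both linear, or both at least $C(4/3)^n$. He conjectured that $\lambda_1(f)$ is always an integer. More recently, Abboud and Xie \cite{AX} extended the method of \cite{DaF} to affine varieties. On $Q$, their result says that $\lambda_1(f)$ is an algebraic number of degree at most three whenever $\lambda_1(f)^2>\lambda_1(f^{-1})$.

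\begin{thmi}\label{main}
The set $\{\lambda_1(f)\mid f\in\Tame(Q)\}$ consists exactly of the following numbers:
\begin{enumerate}
\item[(i)] the positive integers;
\item[(ii)] the largest root of $X^2-aX-b$, for all integers $a,b\geq1$;
\item[(iii)] the largest root of $X^2-(a+b+c)X+bc$, for all integers $a,b,c\geq1$.
\end{enumerate}
\end{thmi}

In other words, an irrational number $\lambda$ occurs if and only if it is a quadratic integer whose conjugate satisfies $|\lambda'|<\lambda$ and whose norm has a positive divisor in the interval $(\lambda',\lambda)$. For instance, $\sqrt2$ and $(5+\sqrt5)/2$ do not occur. Since $\lambda_2(f)=\lambda_1(f^{-1})$, the second dynamical degrees form the same set.

\begin{cori}\label{gap}
Let $\varphi=(1+\sqrt5)/2$. Every tame automorphism satisfies $\lambda_1(f)\in\{1,\varphi\}\cup[2,+\infty)$. If $\deg(f^n)$ is neither bounded nor of linear growth, then
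\[
\min\big(\deg(f^n),\deg(f^{-n})\big)\geq\varphi^n\qquad\text{for all }n\geq0.
\]
The constant $\varphi$ is optimal: it is the dynamical degree of $(x_1x_2-x_3,\ x_1,\ x_2^2-x_4,\ x_2)$.
\end{cori}

The numbers in Theorem \ref{main} are realized by analogues of the shift-like automorphisms considered in \cite{BvS}. The difficulty is to show that cancellations of leading terms produce no others. Let us explain how this is done.

We work in a graph whose vertices are the components of tame automorphisms. It is extracted from the square complex of Bisi, Furter and Lamy \cite{BFL}, and it is Dang's graph $\mathcal{C}_\nu$ with the diagonals removed. As in \cite{LV,Da}, the parachute inequality coming from \cite{SU} shows that degrees increase along a suitable $f$-invariant path.

We then use degrees with values in an arbitrary ordered group, and consider the places where two consecutive degrees on the path are linearly independent over $\Q$. We call them \emph{turns}. After a turn, leading terms are controlled by the leading parts of locally nilpotent derivations. This tool goes back to Makar-Limanov; see \cite{DHM,BV} for closely related uses. It attaches to the successive turns a decreasing sequence of lattices of rank two, each with a basis, and the cones spanned by these bases are nested.

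The nested cones imply that the ratios of consecutive degrees converge. This replaces the eigenvaluations of \cite{FJ,DaF,AX} and requires no assumption on $\lambda_1(f^{-1})$. The lattices show that $\lambda_1(f)$ is an algebraic integer of degree at most two. Finally, the index of each lattice in the previous one splits into two factors, each bounded by the growth of one basis vector. This gives the condition on the norm.

\subsection*{Structure of the paper}
We introduce the graph in \S\ref{s1}, the valuative estimates in \S\ref{s2}, and the invariant path in \S\ref{s3}. One turn is studied in \S\ref{s4}, and two consecutive turns are compared in \S\ref{s5}. Theorem \ref{main} and Corollary \ref{gap} are proved in \S\ref{s6}.

\section{General facts on charts and coordinates}\label{s1}

A decomposition of a tame automorphism into generators involves finitely many coefficients, and our examples are defined over $\Z$. We may therefore work over $\C$. We write $R=\C[Q]$, $\N=\{0,1,2,\dots\}$ and $\Omega=dx_1\wedge dx_2\wedge dx_3/x_1$.

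\subsection{The graph of coordinates}

A \textbf{chart} is the matrix $\chart uvwt$ of components of a tame automorphism, so that $ut-vw=1$. The set of charts is stable under transposition, under left and right multiplication by $\SL_2(\C)$, and under the \textbf{moves}
\[
(w,t)\mapsto(w+uP,\ t+vP),\qquad P\in\C[u,v].
\]
A \textbf{coordinate} is an entry of a chart. The vertices of the graph $\cG$ are the coordinates up to scalars, and two vertices are neighbors if they form a row of a chart. This graph is connected. We use the same letter for a vertex and for a representative, which we rescale when needed.

The \textbf{line} of an edge $\{u,v\}$ is the set of vertices $\alpha u+\beta v$. Any two of them are neighbors. The algebra $\C[u,v]$ is called a \textbf{plane at $u$}. We say that $(v,u,w)$ is a \textbf{corner} if there is a chart $\chart uvwt$. The \textbf{fourth vertex} $t$ is then unique, because $u$ divides $1+\gamma vw$ for at most one $\gamma\in\C$.

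\begin{prop}[{\cite[Corollary 1.5 and Remark 1.6]{BFL}}]\label{bfl}
\leavevmode
\begin{enumerate}
\item[(i)] Two charts with the same first row differ by a move.
\item[(ii)] Two charts with the same upper left entry are related by a sequence of moves, transpositions and rescalings $(v,w)\mapsto(\gamma v,\gamma^{-1}w)$.
\end{enumerate}
\end{prop}

In a chart we have $du\wedge dv\wedge dw=\pm u\,\Omega$. The form $\Omega$ is preserved by moves and by $\SL_2\times\SL_2$, and it is reversed by transposition. By (i), the sign therefore depends only on the line of $\{u,v\}$. We call it the \textbf{sign} of this edge. The two rows of a chart have the same sign, and the columns have the opposite sign.

\subsection{Locally nilpotent derivations}

For an edge $\{u,v\}$, the formula $dF\wedge du\wedge dv=(\partial F)\Omega$ defines a locally nilpotent derivation $\partial$ of $R$ with kernel $\C[u,v]$.

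We use two classical facts. First, a domain of characteristic zero with a nonzero locally nilpotent derivation embeds birationally in a polynomial ring $K[\tau]$, where $K$ is the fraction field of the kernel. The second is Rentschler's theorem \cite{Re}: over a field $K$ of characteristic zero, a nonzero locally nilpotent derivation of $K[Y,Z]$ has kernel $K[H]$, where $H$ is a component of an automorphism, and it equals $h\cdot\mathrm{Jac}(H,\cdot)$ for some $h\in K[H]$.

\section{Valuative estimates}\label{s2}

\subsection{Admissible degree functions}

A \textbf{degree function} $\delta$ is the opposite of a valuation of $\C(Q)$ which is trivial on $\C$ and takes values in an ordered $\Q$-vector space. We write $\delta F$ for $\delta(F)$, and $\bar F$ for the class of $F$ in the graded algebra. Thus $\bar F=\bar G$ means $\delta(F-G)<\delta F$.

\begin{defi}
The degree function $\delta$ is \textbf{admissible} if:
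\begin{enumerate}
\item[(A1)] $\delta F>0$ for all $F\in R\setminus\C$;
\item[(A2)] $\delta\big(\frac{dF\wedge dG}{du\wedge dv}\big)<\delta F+\delta G$ for every edge $\{u,v\}$ and all $F,G\in\C(u,v)^*$;
\item[(A3)] $\delta(dF\wedge dG\wedge dH/\Omega)<\delta F+\delta G+\delta H$ for all $F,G,H\in\C(Q)^*$.
\end{enumerate}
\end{defi}

By (A1), every chart satisfies
\begin{equation}\label{par}
\bar u\,\bar t=\bar v\,\bar w.
\end{equation}

Give the entries of a chart positive weights with $\mu u+\mu t=\mu v+\mu w$. The weighted degree $\mu$ on $R[1/u]=\C[u^{\pm1},v,w]$ is called a \textbf{monomial} degree function. The monomials in $u,v,w,t$ not divisible by $ut$ form a basis of $R$ and have distinct initial forms. Hence the initial forms of elements of $R$ span $\C[u,v,w,vw/u]$, and $\mu F$ is the least weighted degree of a polynomial representing $F$.

We extend weighted degrees to differential forms, by giving the differential of a variable the weight of that variable. Then $\mu(dF)\leq\mu F$ and $\mu(\eta\wedge\eta')\leq\mu\eta+\mu\eta'$.

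\begin{lem}
Monomial degree functions are admissible.
\end{lem}

\begin{proof}
Property (A1) is clear, and (A3) holds because $\mu\Omega=\mu v+\mu w>0$. Given an edge $\{u',v'\}$, choose $x\in\{u,v,w\}$ such that $j=du'\wedge dv'\wedge dx/\Omega$ is nonzero. As $j\in R$, we have $\mu j\geq0$. So for $F,G\in\C(u',v')^*$,
\[
\mu\Big(\frac{dF\wedge dG}{du'\wedge dv'}\Big)\leq\mu\Big(\frac{dF\wedge dG\wedge dx}{\Omega}\Big)\leq\mu F+\mu G+\mu x-\mu\Omega<\mu F+\mu G.\qedhere
\]
\end{proof}

From now on $\delta$ is admissible.

\subsection{The parachute inequality}

A neighbor $v$ of $u$ is \textbf{reduced} (with respect to $u$) if $\bar v\notin\C[\bar u]$. Any neighbor becomes reduced after subtracting an element of $u\C[u]$, and this operation preserves corners at $u$. The next lemma is the inequality of \cite{SU}, in the form used in \cite{LV,Da}. We include the proof, since our degree functions are more general.

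\begin{lem}\label{para}
Let $(v,u,w)$ be a corner with $v$ reduced, and let $F\in\C[u,v]\setminus\C[u]$. Then either $\delta F\geq\delta v$, or $\bar v^p\in\C^*\bar u^q$ for some coprime $p\geq2$, $q\geq1$, and
\[
\delta F>(p-1)\delta v-\min(\delta u,\delta w).
\]
In particular:
\begin{enumerate}
\item[(i)] $\delta F>\delta v-\delta u$;
\item[(ii)] if $\delta u\leq\delta v$ and $\delta F<\delta v$, then $\bar v^2\in\C^*\bar u^q$ with $q\geq3$ odd.
\end{enumerate}
\end{lem}

\begin{proof}
Let $F^+$ be the top part of $F$ for the weights $\delta u,\delta v$. If $F^+(\bar u,\bar v)\neq0$, then $\delta F\geq\delta v$. Otherwise $F^+$ has a unique irreducible factor $v^p-\gamma u^q$ vanishing at $(\bar u,\bar v)$, and $p\geq2$ because $v$ is reduced. Let $n\geq1$ be its multiplicity. Then $\partial_v^nF^+$ does not vanish at $(\bar u,\bar v)$, so $\delta(\partial_v^nF)\geq n(p-1)\delta v$.

By (A2) and (A3), the operator $\partial_v$ raises degrees on $\C(u,v)$ by less than $\min(\delta u,\delta w)$. Hence $\delta F>n\big((p-1)\delta v-\min(\delta u,\delta w)\big)$. Since also $\delta F>0$, the result follows.
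\end{proof}

\section{Geometry of the graph of coordinates}\label{s3}

\subsection{The neighbors of a vertex}

An oriented edge $u\to v$ is \textbf{direct} if there are a corner $(w,u,v)$ and a nonconstant $P\in\C[u,w]$ with $\bar v=\bar u\bar P$. The plane $\C[u,w]$ is then called a \textbf{support} of the edge. A path is direct if all its edges are. The following lemma is a version of the reduction theory of \cite{LV} and of the estimates along spiral staircases in \cite{Da}.

\begin{lem}\label{local}
Suppose that $u$ has a neighbor $v_0$ with $\delta v_0<\delta u$, and let $v$ be any neighbor of $u$.
\begin{enumerate}
\item[(i)] If $v$ is reduced, then either $v=v_0$, or $(v_0,u,v)$ is a corner, or there are a corner $(w,u,v)$ with $w$ reduced and $P\in\C[u,w]\setminus\C[u]$ such that $\bar v=\bar u\bar P$.
\item[(ii)] Either $v$ is on the line of $\{u,v_0\}$, or $(v_0,u,v)$ is a corner, or $u\to v$ is direct.
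\item[(iii)] If $(v,u,w)$ is a corner and $\delta v,\delta w>\delta u$, then $\bar v=\bar u\bar P$ with $P\in\C[u,w]$, or $\bar w=\bar u\bar P$ with $P\in\C[u,v]$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) By Proposition \ref{bfl}, there are reduced neighbors $v_0,v_1,\dots,v_n=v$ of $u$ such that each $(v_i,u,v_{i+1})$ is a corner, and
\[
v_{i+1}=v_{i-1}+uP_i\qquad\text{with }P_i\in\C[u,v_i].
\]
Take $n$ minimal. Then $P_i\notin\C[u]$, for otherwise we could delete $v_{i-1}$ and $v_i$. (If $P_1\in\C[u]$, then $v_2=v_0$, because $v_2$ is reduced.) By Lemma \ref{para}(i) and (A1), $\delta(uP_i)>\max(\delta v_i,\delta u)$. Starting from $\delta v_0<\delta u$, induction gives $\bar v_{i+1}=\bar u\bar P_i$ and $\delta v_{i+1}>\delta v_i$ for all $i\geq1$. The three cases of (i) correspond to $n=0$, $n=1$ and $n\geq2$.

(ii) If $v$ is reduced, apply (i). If it is not and $\delta v>\delta u$, the edge is direct. Otherwise some $v-\gamma u$ has degree less than $\delta u$, and it falls under one of the first two cases of (i).

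(iii) We may assume that $v$ and $w$ are reduced. Take a shortest sequence as above from $v_0$ to the set $\{v,w\}$, say with $v_n=w$. Then $n\geq1$. Append $v_{n+1}=v$. By minimality $P_n\notin\C[u]$, and the same induction gives $\bar v=\bar u\bar P_n$.
\end{proof}

\subsection{Bands}\label{bands}

Let $\dots,c_{n-1},c_n$ be a finite or infinite path with strictly increasing degrees, and let $t_n$ be a neighbor of $c_n$. We construct neighbors $t_i$ of $c_i$ by descending induction. We stop at $i$ if $c_i$ is the first vertex of the path, or $c_i\to t_i$ is direct, or $t_i$ is on the line of $\{c_{i-1},c_i\}$. Otherwise $(c_{i-1},c_i,t_i)$ is a corner by Lemma \ref{local}(ii), and we let $t_{i-1}$ be its fourth vertex.

We call the result the \textbf{band} of $t_n$, and denote by $l\geq-\infty$ the index at which it stops. By \eqref{par}, the difference $\delta t_i-\delta c_i$ does not depend on $i$. The edges $\{c_i,c_{i+1}\}$ with $l\leq i<n$ all have the same sign. Therefore the path has no corner at $c_i$ for $l<i<n$.

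\subsection{An invariant path}\label{axis}

Let $f\in\Tame(Q)$ satisfy $\lambda_1(f)\notin\Z$. A tame automorphism which preserves a coordinate up to a scalar has an integer dynamical degree, by \cite[Theorem 3.3]{Da}. So the minimum $m$ of the distances $d_\cG(c,c\circ f)$ is positive. Choose a vertex $c_0$ realizing it, join $c_0$ to $c_0\circ f$ by a shortest path, and extend this to a path $(c_i)_{i\in\Z}$ with
\[
c_{i+m}=c_i\circ f.
\]
If degrees increase along a portion of this path ending at $c_n$, then the band of $t_n=c_{n+1}$ satisfies
\begin{equation}\label{short}
n-l\leq m.
\end{equation}
Indeed, if $l<n$, the path has a corner at $c_n$, hence also at $c_{n-m}$.

Let $\cO$ be the set of real-valued monomial degree functions, in all charts, for which some $c_j$ is an entry of weight strictly smaller than the three others.

\begin{prop}\label{incr}
The $c_i$ generate a field of transcendence degree three. For each $\mu\in\cO$, the sequence $\mu c_i$ is eventually strictly increasing.
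\end{prop}

\begin{proof}
If the transcendence degree were two, all the $c_i$ would lie in the kernel $\C[c_0,c_1]$ of the derivation attached to $\{c_0,c_1\}$. Then $f$ would induce an automorphism $g$ of this plane. The product formula \cite{DN} would give $\lambda_1(f)=\lambda_1(g)$, which is an integer by \cite{FM}.

Let $c_j$ be the entry of least weight for $\mu$. All its neighbors have larger degree. Suppose that $n>j$ is the first index with $\mu c_{n+1}\leq\mu c_n$, and form the band of $t_n=c_{n+1}$. Since $\mu t_i\leq\mu c_i$, it stops at some $l>j$, with $t_l$ on the line of $\{c_{l-1},c_l\}$.

Let $\ell_i$ be the line of $\{c_i,t_i\}$, so that $c_{l-1}\in\ell_l$ and $c_{n+1}\in\ell_n$. The lines $\ell_i$ and $\ell_{i+1}$ are spanned by the rows of a chart. This gives a projective isomorphism $\ell_i\to\ell_{i+1}$ sending each vertex to a neighbor. By \eqref{short}, there are three cases.

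If $n-l\leq m-2$, then $c_{l-1},\dots,c_{n+1}$ has length at most $m$ and is not a shortest path. This contradicts the minimality of $m$.

If $n-l=m-1$, then composition with $f$ maps $\ell_l$ projectively onto $\ell_n$. It agrees with the isomorphism given by the band at some vertex $c$. Then $d_\cG(c,c\circ f)\leq m-1$, a contradiction.

If $n-l=m$, let $c\in\ell_{l+1}$ be the fourth vertex of the corner $(c_{l-1},c_l,c_{l+1})$. Then $c\circ f=t_{n-1}\in\ell_{n-1}$. For $m\geq2$, this gives $d_\cG(c,c\circ f)\leq m-1$ again. For $m=1$, the map $f$ preserves the linear span of the entries of a chart, so $\lambda_1(f)=1$. Both are impossible.
\end{proof}

\subsection{Straightening the path}\label{straight}

Suppose that $\delta c_i$ is strictly increasing, either for all $i$ or for all large $i$. In the second case we consider only large indices.

Let $c_n\to c_{n+1}$ be an edge which is not direct, and form the band of $t_n=c_{n+1}$. Since $\delta t_i>\delta c_i$, it stops at an index $l$ with $n-m\leq l<n$, and $c_l\to t_l$ is direct.

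For $l\leq i<n$, apply Lemma \ref{local}(iii) to the corner $(t_i,c_i,c_{i+1})$. A relation $\bar t_i=\bar c_i\bar P$ with $P\in\C[c_i,c_{i+1}]$ would make $c_{i+1}\to t_{i+1}$ direct by \eqref{par}, which it is not. Hence $\bar c_{i+1}=\bar c_i\bar P$ with $P\in\C[c_i,t_i]$. So both $c_i\to c_{i+1}$ and $t_i\to t_{i+1}$ are direct, with support $\C[c_i,t_i]$.

In particular, the segments $c_l,\dots,c_{n+1}$ obtained from different non-direct edges have no edge in common. Replace each of them by $c_l,t_l,\dots,t_n$. We obtain a direct path $(a_i)$, the \textbf{straightened path}. Each of its edges has a support which is a plane at some $c_i$. We have $a_i=c_i$, except when $l<i\leq n$ for one of the segments, and in that case
\begin{equation}\label{ac}
\delta c_i=\delta a_{i+1}-\delta a_{l+1}+\delta a_l,\qquad\delta c_l<\delta a_i<\delta c_{n+1}.
\end{equation}
Moreover, every $c_i$ is the end of a direct path which agrees with $(a_j)$ except in its last $m$ vertices at most.

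\section{Degree estimates after a turn}\label{s4}

A \textbf{turn} is a direct edge $u\to b$, with a chosen support $\Pi$, such that $\delta u$ and $\delta b$ are linearly independent over $\Q$. Its \textbf{phase} $\cB$ is the set of vertices joined to $b$ by a path all of whose vertices have degree in $\Q\,\delta b$. We fix a turn and describe the degrees on all planes at vertices of $\cB$.

\subsection{Adapted variables}\label{adapted}

Choose a chart $\chart uvb{b'}$ with $\Pi=\C[u,v]$ and $v$ reduced. Write $\bar b=\bar u\bar P$ with $P\in\Pi$. The valuation $-\delta$ has rational rank two on $\C(u,v)$. By Abhyankar's theorem (see \cite{Va}), its value group $\Gamma$ is isomorphic to $\Z^2$ and its residue field is $\C$.

Put $s=v/u$, $y_0=u$ and $y_1=s$. Then $\delta y_1\notin\N\,\delta y_0$. As long as $\delta y_{i-1}=k_i\,\delta y_i$ for an integer $k_i\geq2$, define
\[
y_{i+1}=y_{i-1}-r_i(y_i),
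\]
where $r_i$ is a polynomial of degree $k_i$ chosen so that $\delta y_{i+1}\notin\N\,\delta y_i$. In particular, $\delta y_{i+1}<\delta y_{i-1}$.

Put $J_0=1$ and $J_i=k_1\cdots k_i$. Since $\delta u=J_i\,\delta y_i$ in $\Gamma$, the process stops at some pair $(y_n,y_{n+1})$ with $n\geq0$. We set
\[
z=y_n,\qquad y=y_{n+1},\qquad J=J_n,\qquad U=u^Jy.
\]
The polynomial $y_{i+1}\in\C[u,s]$ has degree $J_i$ in $s$. Thus $u^{J_i}y_{i+1}\in\Pi$, and in particular $U\in\Pi$. It follows that
\begin{equation}\label{pos}
J_i\,\delta b+\delta y_{i+1}\geq J_i\,\delta P>0\qquad(0\leq i\leq n).
\end{equation}
As $dy_i\wedge dy_{i+1}=\pm du\wedge dv/u$, property (A2) gives
\begin{equation}\label{vol}
\delta y_i+\delta y_{i+1}>-\delta u.
\end{equation}
Finally, since $P\in\C[y,z]$ and $\delta u=J\,\delta z$, we have the implication
\begin{equation}\label{cd}
\delta y\notin\Q\,\delta z\quad\Longrightarrow\quad\delta b=c\,\delta z+d\,\delta y\ \text{ with integers }c,d\geq1.
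\end{equation}

Let $S=b'/b=s+1/(ub)$. Let $Y_i$, $Y$, $Z$ be obtained from $y_i$, $y$, $z$ by substituting $S$ for $s$. For $0\leq i\leq n$,
\[
A:=R[1/b]=\C[b^{\pm1},Y_i,Y_{i+1}],\qquad\Omega=\pm db\wedge dY_i\wedge dY_{i+1}.
\]
By (A2), the operator $\partial_s=u\partial_v$ raises degrees on $\C(u,v)$ by less than $2\delta u<\delta(ub)$. Taylor's formula then gives $\bar Y_i=\bar y_i$.

Let $\mu_i$ be the weighted degree on $A$ for which $b,Y_i,Y_{i+1}$ have weights $\delta b,\delta y_i,\delta y_{i+1}$, and let $\ini_i$ denote its initial forms. We call $i$ the \textbf{level}. By construction $\ini_iY_j\in\C^*Y_i^{J_i/J_j}$ for $j\leq i$. Together with \eqref{vol}, this gives
\begin{equation}\label{levels}
\delta\leq\mu_n\leq\dots\leq\mu_0\ \text{ on }A,\qquad\mu_i\Omega>0.
\end{equation}

Since $\partial_SF=\pm dF\wedge du\wedge db/\Omega$, the operator $\partial_S$ raises $\mu_n$ by less than $\mu_n(ub)$. Taylor's formula now gives $\ini_ny=Y$ and $\ini_nz=Z$. So the initial forms of elements of $\C(u,v)=\C(y,z)$ do not involve $b$. As $R\subset\C(u,v)[b]$, we obtain
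\begin{equation}\label{poly}
\ini_nF\in\C[b,Y,Z]\ \text{ for }F\in R,\qquad\ini_nU\in\C^*Z^{J^2}Y.
\end{equation}

We define two positive elements of $\Gamma$:
\[
L_Z=\delta z=\delta u/J,\qquad L_Y=J\,\delta b+\delta y=\delta(UP^J).
\]

\begin{thm}\label{turn}
Let $\Pi'$ be a plane at a vertex of $\cB$. There is $H\in\{Y,Z\}$ such that every nonzero $F\in\Pi'$ satisfies, for some $N,e\in\N$,
\[
\ini_nF\in\C^*b^NH^e\qquad\text{and}\qquad\delta F=\mu_nF\in\N\,\delta b+eL_H.
\]
In particular, $\delta F\in\Gamma$.
\end{thm}

The proof uses two lemmas. For $i<n$, put
\[
G_i=\ini_iY_{i+2}=Y_i-\gamma_iY_{i+1}^{k_{i+1}},\qquad\gamma_i\in\C^*.
\]
Put also $G_n=Y$ and $J_{n+1}=J$.

\subsection{A convexity estimate}

\begin{lem}\label{convex}
Let $0\leq l\leq n$. Let $\eta$ be a regular $2$-form on $Q$ such that
\[
\ini_i\eta\in\C^*\,b^{N_i}\,db\wedge d(G_i^{e_i})\qquad\text{with }e_i\geq1,\text{ for all }i\leq l.
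\]
Then $N_l\geq J_{l+1}e_l$. The same inequality holds for any $F\in R$ such that $\ini_iF\in\C^*b^{N_i}G_i^{e_i}$ for all $i\leq l$.
\end{lem}

\begin{proof}
Since $v=uS-1/b$, the regular function $\eta\wedge dv/\Omega$ has an initial form at level $0$ which contains the monomial $b^{N_0}S^{J_1e_0}$. This initial form lies in $\C[b,u,bS,uS]$, because $\mu_0$ is a monomial degree function. Hence $N_0\geq J_1e_0$.

Suppose the inequality known at level $i<l$, and expand $\eta$ in the variables $b,Y_{i+1},Y_{i+2}$. Both $\mu_i$ and $\mu_{i+1}$ are weighted degrees in these variables. They differ only in the weight of $Y_{i+2}$, which is $\delta y_i$ for the first and $\delta y_{i+2}<\delta y_i$ for the second.

Put $e=e_{i+1}J_{i+2}/J_{i+1}$. The expansion contains the term $b^{N_i}db\wedge d(Y_{i+2}^{e_i})$, which is dominant for $\mu_i$. It also contains the term $b^{N_{i+1}}db\wedge d(Y_{i+2}^e)$, which is dominant for $\mu_{i+1}$. Thus
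\[
(e_i-e)\,\delta y_{i+2}\leq(N_{i+1}-N_i)\,\delta b\leq(e_i-e)\,\delta y_i.
\]
So $e_i\geq e$, and by \eqref{pos},
\[
(N_{i+1}-J_{i+1}e)\,\delta b\geq(N_i-J_{i+1}e_i)\,\delta b+(e_i-e)(J_{i+1}\delta b+\delta y_{i+2})\geq0.
\]
This is the inequality at level $i+1$.

For a function $F$ with all $e_i\geq1$, take $\eta=db\wedge dF$. If some $e_i$ vanishes, then $\ini_lF=\ini_iF$ by \eqref{levels}, so $e_l=0$ and $N_l\,\delta b=\delta F\geq0$.
\end{proof}

\subsection{Leading parts of derivations}

\begin{lem}\label{kernel}
Let $a\in\cB$, let $a'$ be a neighbor of $a$, and let $0\leq i\leq n$.
\begin{enumerate}
\item[(i)] We have $\ini_ia\in\C^*b^NG_i^e$ with $N>0$ and $e\geq0$. If $i=n$, then $e=0$.
\item[(ii)] There is a polynomial $H_i$, equal to $Y_i$, to $Y_{i+1}$, or (if $i<n$) to some $Y_i-\gamma Y_{i+1}^{k_{i+1}}$, with the following properties. The initial forms at level $i$ of the elements of $\C[a,a']$ are monomials in $b^{\pm1}$ and $H_i$. Moreover, $\ini_i(da\wedge da')\in\C^*b^{N'}db\wedge d(H_i^{e'})$ for some $N'\in\Z$ and $e'\geq1$.
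\item[(iii)] If $i<n$ and $H_i\neq G_i$, then $\mu_i=\delta$ on $\C[a,a']$, and the initial forms at level $n$ of its elements are monomials in $b^{\pm1}$ and $Z$.
\end{enumerate}
\end{lem}

\begin{proof}
Assertion (i) holds for $a=b$. We assume (i) for $a$ at every level and prove (ii) and (iii). We then deduce (i) for $a'$ when $a'\in\cB$, which completes the induction along $\cB$.

Let $\partial$ be the derivation attached to $\{a,a'\}$, and let $D$ be its top homogeneous part for $\mu_i$. Thus $dF\wedge\ini_i(da\wedge da')=(DF)\Omega$. For $F\in R$, the element $D(\ini_iF)$ is either $0$ or $\ini_i(\partial F)$. So $D$ is locally nilpotent on the algebra $A_0$ spanned by the initial forms of elements of $R$, and it kills those of elements of $\C[a,a']$. Note that $A_0[1/b]=A$.

\smallskip
\textbf{Step 1}: we show that $Db=0$. This is clear if $e=0$ in (i). Otherwise $i<n$. Write $G=G_i$ and $k=k_{i+1}\geq2$, and suppose that $Db\neq0$.

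Embed $A_0$ in $K[\tau]$, where the fraction field $K$ of the kernel has transcendence degree two. We count zeros over $\overline K$, as in the Mason--Stothers inequality. The polynomial $b$ is nonconstant. The function $Y_i$ is a polynomial in $\tau$, since one of its powers is a multiple of $\ini_iu$ by a constant.

As $b^NG^e\in K^*$, the function $G$ has no zeros, and its poles are the zeros of $b$. Their orders are multiples of $k$, because $G=Y_i-\gamma_iY_{i+1}^k$. Hence $\phi=Y_i/G$ is a nonconstant polynomial with a multiple zero at each zero of $b$, and $\phi-1=\gamma_iY_{i+1}^k/G$ is a $k$-th power. If all zeros of $\phi$ were multiple, then $d\phi/d\tau$ would have at least $\deg\phi$ zeros. So $\phi$ has a simple zero, and $b$ does not vanish there.

Let $F\in A_0$ be a nonzero homogeneous element of the kernel. Since $\delta b$ and $\delta y_i$ are independent, $F^k=b^\alpha G^\beta\psi(\phi)$ for some integers $\alpha,\beta$ and some polynomial $\psi$ over $\C$. Then
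\[
F^{ke}/(b^NG^e)^\beta=b^j\psi(\phi)^e\in K^*,\qquad j=\alpha e-\beta N.
\]
Evaluating at a simple zero of $\phi$ gives $\psi(0)\neq0$. Evaluating at a zero of $b$ then gives $j=0$. So $\psi$ is constant, and $F$ is algebraic over $\C(b^NG^e)$. The kernel is graded, so this contradicts the transcendence degree of $K$.

\smallskip
\textbf{Step 2}: proof of (ii). By Step 1, $D$ is locally nilpotent on $\C(b)[Y_i,Y_{i+1}]$. Let $H_i$ be given by Rentschler's theorem, chosen in $A$ and without constant term. Each homogeneous component of $H_i$ lies in $\C(b)[H_i]$, so it is a multiple of $H_i$ by an element of $\C(b)$. We may therefore take $H_i$ homogeneous.

Over $\C(b)$, the polynomial $H_i$ is irreducible and contains one of the two variables as a linear term. Either it is proportional to that variable, or it also contains a pure power of the other one. In the latter case, one of $\delta y_i,\delta y_{i+1}$ is a positive integer multiple of the other modulo $\Z\,\delta b$.

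If these two degrees are independent, then $i=n$ and \eqref{cd} rules this out. If they are proportional, the congruence is an equality. By the construction of the $y_i$, this forces $i<n$ and $\delta y_i=k_{i+1}\delta y_{i+1}$. So $H_i$ has one of the stated forms.

Since $\delta b$ and $\mu_iH_i$ are independent, the homogeneous elements of $\C[b^{\pm1},H_i]$ are monomials. We apply this to the initial forms of elements of $\C[a,a']$, and to the factor $h$ in Rentschler's theorem. This proves (ii).

\smallskip
\textbf{Step 3}: end of the induction. If $i<n$ and $H_i\neq G_i$, then $\ini_nH_i$ is a constant times a power of $Z$, and it has degree $\mu_iH_i$. With \eqref{levels}, this gives (iii).

Suppose now that $a'\in\cB$, and write $\ini_ia'\in\C^*b^NH_i^e$. If $\mu_ia'=\delta a'$, then $e=0$ and $N>0$. This is always the case for $i=n$, since $\ini_na'$ is a monomial in the variables. Otherwise $\mu_ja'>\delta a'$ for all $j\leq i$. Then $e>0$, and $H_j=G_j$ for all $j\leq i$ by (iii). Lemma \ref{convex} gives $N\geq J_{i+1}e>0$.
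\end{proof}

\begin{proof}[Proof of Theorem \ref{turn}]
Take $H=H_n$. Then $\ini_nF\in\C^*b^NH^e$ and $\delta F=\mu_nF$, and $N\geq0$ by \eqref{poly}. This suffices if $H=Z$ or $e=0$. Otherwise Lemma \ref{kernel}(iii) gives $H_i=G_i$ for all $i$, and $N\geq Je$ by Lemma \ref{convex}.
\end{proof}

\section{Degree estimates between consecutive turns}\label{s5}

\subsection{Comparison of two bases}

Consider a direct path with a support chosen for each edge. If a turn $u\to b$ is followed later by another turn, then the support of the next turn is a plane at a vertex of $\cB$. Theorem \ref{turn} applied to this plane gives $H\in\{Y,Z\}$. We attach to the turn $u\to b$ the pair
\[
(B,L)=(\delta b,L_H).
\]
Let $(B,L)$ and $(B',L')$ be attached to two consecutive turns. Theorem \ref{turn} and the formulas defining $L_Y$ and $L_Z$ give
\begin{equation}\label{nested}
B',L'\in(\Z B+\Z L)\cap(\Q_{\geq0}B+\Q_{\geq0}L).
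\end{equation}

For pairs of positive, linearly independent degrees, we write $(p',q')\succeq(p,q)$ if there are positive integers $m_1,m_2$ such that
\[
p'\wedge q'=m_1m_2\;p\wedge q,\qquad p'\geq m_1p,\qquad q'\geq m_2q.
\]
Exterior products of degrees are taken over $\Q$. We write $\succ$ if, in addition, one of the inequalities is strict. These relations are transitive, and they are preserved when both pairs are reversed.

In the rest of this section we assume:
\begin{enumerate}
\item[(D)] every vertex of $\cG$ has a neighbor of strictly smaller degree.
\end{enumerate}

\begin{thm}\label{compare}
We have $(B',L')\succ(B,L)$ or $(L',B')\succ(B,L)$.
\end{thm}

The letters $u,v,b,P,\Pi,\Gamma,s,y_i,y,z,n,J,U$ now refer to the \emph{second} turn. We know that $\Gamma\subset\Z B+\Z L$. Let $\xi$ be the positive generator of $\Gamma\cap\Z B$, and let $\zeta$ be the positive generator of the projection of $\Gamma$ to $\Z L$. Clearly $(\xi,\zeta)\succeq(B,L)$. By Theorem \ref{turn}, for each nonzero $F\in\Pi$ there is $d(F)\in\N$ with
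\begin{equation}\label{T1}
\xi\wedge\delta F=d(F)\;\xi\wedge\zeta,\qquad\delta F\geq d(F)\,\zeta.
\end{equation}
If $\delta y\notin\Q\xi$, then $\Gamma=\Z\,\delta y+\Z\,\delta z$, so that $\xi=\delta z$ and $d(U)=1$. In this case we need a sharper bound than $\zeta\leq\delta U$. It is proved in \S\ref{proofkey}.

\begin{prop}\label{key}
If $\delta y\notin\Q\xi$, then $\zeta\leq\delta u+\delta y$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{compare}]
Put $d=d(P)\geq1$. Then $B'>\delta P\geq d\zeta$ and $\xi\wedge B'=d\,\xi\wedge\zeta$. Let $\theta=\delta z$ if $L'=L_Z$, and $\theta=\delta y$ if $L'=L_Y$. In both cases $L'\in\theta+\N B'$.

Suppose that $\theta=r\xi$ with $r$ a positive integer. Then $L'\geq r\xi$ and $L'\wedge B'=rd\,\xi\wedge\zeta$. So $(L',B')\succ(\xi,\zeta)$.

In the remaining cases $\theta=\delta y$ and $L'=\delta U+J\,\delta P$. We show that $(B',L')\succ(\xi,\zeta)$.

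Suppose that $\delta y=-r\xi$ with $r$ a positive integer. Then $B'\wedge L'=rd\,\xi\wedge\zeta$ and $L'\geq d\zeta$, so it suffices to check that $r\xi<B'$. If $n=0$, then $r\xi=\delta u-\delta v<B'$. If $n\geq1$, then \eqref{vol} and Lemma \ref{para}(i) give
\[
r\xi<\delta u+\delta z\leq\delta u+\delta s<\delta u+\delta P=B'.
\]

Suppose finally that $\delta y\notin\Q\xi$. By \eqref{cd}, $B'=c\,\xi+d\,\delta y$ with $c\geq1$, and $B'\wedge L'=c\,\xi\wedge\zeta$. If $\delta y>0$, then $B'>c\xi$ and $L'\geq\delta U\geq\zeta$, as required. If $\delta y<0$, we have $B'>\xi$, and we claim that $L'\geq c\zeta$. For $c\leq Jd$, this follows from $L'\geq J\,\delta P\geq Jd\zeta$. For $c\geq Jd+1$, Proposition \ref{key} gives
\[
L'=cJ\xi+(Jd+1)\,\delta y\geq c\,(\delta u+\delta y)\geq c\zeta.\qedhere
\]
\end{proof}

\subsection{Edges whose degrees are in the ratio $k:(k+1)$}

When a positive degree is chosen as the unit, we identify its rational multiples with rational numbers.

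\begin{lem}\label{rung}
Let $\{u,v\}$ be an edge with $\bar v^k\in\C^*\bar u^{k+1}$, where $k\geq2$. Take $\delta v-\delta u$ as the unit, so that $\delta u=k$. Then there is a chart $\chart uvwt$ such that $\delta w$ is rational, $\delta w\leq k-1$, and $\bar u=\bar w\bar T$ for some $T\in\C[w,t]$.
\end{lem}

\begin{proof}
Apply Lemma \ref{local}(i) to the reduced neighbor $v$ of $u$. It gives a corner $(w,u,v)$ such that either $\delta w<k$, or $w$ is reduced and $\C[u,w]\setminus\C[u]$ contains an element of degree $1$. In the second case we also have $\delta w<k$. Otherwise Lemma \ref{para}(ii) would give $\delta w\geq3k/2\geq k+1$, contradicting Lemma \ref{para}(i).

The fourth vertex $t$ has degree $\delta w+1$. By Lemma \ref{local}(iii) at $w$, we are in one of two cases.

(a) We have $\bar u=\bar w\bar T$ with $T\in\C[w,t]$. If $\delta w$ were not rational, we would get $k-\delta w\in\N\,\delta w+\N(\delta w+1)$, which is impossible. Suppose that $\delta w>k-1$. Then $\delta w<\delta t<2\delta w$, so $t$ is reduced with respect to $w$. Moreover $0<\delta T<1<\delta w$, so $T\notin\C[w]$. This contradicts Lemma \ref{para}(i). The conclusion therefore holds in this case.

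(b) The neighbor $u$ of $w$ is reduced, and $\bar t=\bar w\bar T$ with $T\in\C[w,u]$. Then $\delta T=1$ and $\bar u\in\C^*\bar T^k$, so $T\notin\C[w]$. Lemma \ref{para} gives $\bar u^2\in\C^*\bar w^q$ with $q\geq3$ odd, and $1>k(1-2/q)$. Hence $k=2$, $q=3$ and $\delta w=4/3$.

It remains to exclude (b). We have shown that for \emph{any} edge with $\bar v^2\in\C^*\bar u^3$, there is a corner $(w,u,v)$ with $\delta w\leq\frac23\delta u$. By Lemma \ref{para}, the elements of $\C[u,v]\setminus\C[u]$ then have degree greater than $\frac56\delta u$. Applying this to the edge $\{w,u\}$ of case (b), we get $1=\delta T>\frac56\cdot\frac43$, which is false.
\end{proof}

\begin{cor}\label{mindeg}
Let $v$ be a reduced neighbor of $u$ with $\delta v\geq\delta u$. Every nonconstant $F\in\C[u,v]$ satisfies $\delta F\geq\delta u$. The inequality is strict if $F\notin\C[u]$ and $\delta v>\delta u$.
\end{cor}

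\begin{proof}
This follows from Lemma \ref{para}(i) and (ii), unless $\bar v^2\in\C^*\bar u^3$. In that case Lemma \ref{rung} gives a corner with $\delta w\leq\frac12\delta u$, and then $\delta F>\delta v-\delta w\geq\delta u$ for $F\notin\C[u]$.
\end{proof}

\subsection{Proof of Proposition \ref{key}}\label{proofkey}

If $n=0$, then $U=v$ and the result is \eqref{T1}. So let $n\geq1$, put $k=k_1$, and take $\delta s$ as the unit. Then $\xi=\delta z\leq1$ and $\bar v^k\in\C^*\bar u^{k+1}$. Let $\chart uvwt$ be given by Lemma \ref{rung}.

In this proof $\cB$, $\mu_i$, $\ini_i$, $G_i$ and $H$ refer to the \emph{first} turn, whose other data are marked with a star. A neighbor of a vertex of $\cB$ belongs to $\cB$ as soon as its degree is rational. In particular, $u,w,t\in\cB$. We write $\approx$ for equality of initial forms at all levels. Put
\[
\Phi=du\wedge ds=du\wedge dv/u=\pm dz\wedge dy.
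\]
Call $g$ a \emph{multiplier} if it is a product of elements of $\cB$ and $g\Phi\approx\eta$ for some regular $2$-form $\eta$ on $Q$.

\smallskip
\textbf{Step 1}: every multiplier satisfies
\begin{equation}\label{mult}
\zeta\leq\delta g+\xi+\delta y.
\end{equation}
Write $\zeta=eL$. At the last level, the initial forms of $z$ and $g$ are powers of $b_*$ up to constants, and that of $y$ is a monomial in which $H$ has exponent $e$. So the initial form of $\eta$ lies in $\C^*b_*^N\,db_*\wedge d(H^e)$, with
\[
(N+1)B+e\,\delta H=\delta g+\xi+\delta y.
\]
If $H=Z_*$, then \eqref{poly} applied to $\eta\wedge dU_*/\Omega\in R$ gives $N\geq0$, and \eqref{mult} follows.

If $H=Y_*$, then Lemma \ref{kernel}(iii) shows that $H_i=G_i$ at all levels for the edge $\{u,v\}$. By parts (i) and (ii) of that lemma, $\ini_i\eta$ is a Laurent monomial in $b_*$ and $G_i$ times $db_*\wedge dG_i$. The exponent of $G_i$ is nonnegative, because $\eta$ is regular. Lemma \ref{convex} gives $N\geq J_*e$, and \eqref{mult} follows again.

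It is therefore enough to find a multiplier of degree at most $k-\xi$.

\smallskip
\textbf{Step 2}: two kinds of multipliers. Since $\Phi\wedge dw=\pm\Omega$ and $\mu_i\Omega>0$, we have
\begin{equation}\label{negl}
\mu_i\Phi>-\mu_iw\qquad\text{at every level.}
\end{equation}
As $t/w=s+1/(uw)$, it follows that $\Phi\approx\Phi':=du\wedge d(t/w)$. In particular, $w^2$ is a multiplier.

Next, any $g\in u+w^2\C[w]$ of rational degree is a multiplier. Indeed, there is a chart $\chart g{g'}wt$, and $\Phi'-dg\wedge d(t/w)$ is regular. Moreover,
\[
g\,dg\wedge d(t/w)=dg\wedge dg'+g\,dg\wedge d\big(1/(gw)\big),
\]
and the last term has degree less than $\mu_i(g\Phi)$ by \eqref{negl}.

\smallskip
\textbf{Step 3}: the case $J=2$. Here $k=2$ and $y=u-r_1(s)$ with $r_1$ quadratic. The function $F=w^2\big(u-r_1(t/w)\big)$ is regular. By \eqref{negl}, the operator $\partial_s$ raises $\mu_i$ on $\C(u,s)$ by less than $\mu_i(uw)$. Hence $F\approx w^2y=w^2U/u^2$. As in Step 1, we apply \eqref{poly} to $F$ if $H=Z_*$, and Lemma \ref{convex} if $H=Y_*$. We get $\zeta\leq2\delta w+\delta y\leq\delta u+\delta y$.

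\smallskip
\textbf{Step 4}: reduction to $\delta w\geq1$. We now assume $J>2$. Thus $k\geq3$, or else $k=2$, $n\geq2$ and $\xi\leq\delta y_2=1/k_2\leq1/2$. Since $w^2$ is a multiplier, we may also assume that
\[
2\delta w>k-\xi.
\]
In particular, $k-\delta w<\delta t$.

Suppose that $\delta w<1$. Then $k=2$ and $\delta w>3/4$, so $2<\delta t/\delta w<7/3$. By Lemma \ref{para}(ii), the element $T$ of Lemma \ref{rung} lies in $\C[w]$. But $1<\delta T/\delta w<5/3$, a contradiction. So $\delta w\geq1$.

\smallskip
\textbf{Step 5}: the case $\delta w>1$. Here $\delta w<\delta t<2\delta w$, so $t$ is a reduced neighbor of $w$. Lemma \ref{local}(i) gives a corner $(u_0,w,t)$ with $\delta u_0<\delta w$. In the third case of that lemma, this inequality follows from Corollary \ref{mindeg}, because $\C[w,u_0]$ contains an element of degree $1<\delta w$.

The degree $\delta u_0$ is rational. Otherwise, since the fourth vertex has degree $\delta u_0+1$, Lemma \ref{local}(iii) at $u_0$ would give
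\[
1\in\N\,\delta u_0+\N\,\delta w\qquad\text{or}\qquad\delta w-\delta u_0\in\N\,\delta u_0+\N(\delta u_0+1),
\]
and both are impossible.

By Proposition \ref{bfl}(i), $u=u_0+wT$ with $T\in\C[w,t]$, and $\delta T=k-\delta w<\delta t$. If $T\notin\C[w]$, then Lemma \ref{para}(ii) gives $\delta w=2$, so $k\leq4$ and $\delta T\leq\delta w$. This contradicts Corollary \ref{mindeg}. Hence $T\in\C[w]$. By Step 2, $g=u_0+T(0)w$ is a multiplier, and $\delta g\leq\delta w\leq k-1\leq k-\xi$.

\smallskip
\textbf{Step 6}: the case $\delta w=1$. Here $k=2$, and we need a multiplier of degree at most $3/2$. By Lemma \ref{kernel}(i), a neighbor of $w$ of integer degree is not reduced. So
\[
t=\alpha w^2+\beta w+t_0,\qquad\alpha\neq0,\quad\delta t_0<2,\quad\delta t_0\neq1.
\]
Substitute $s=\alpha w+\beta+t_0/w-1/(uw)$ in $u=r_1(s)+y_2$. For suitable constants $\alpha'$, $\gamma'$ and $\gamma\neq0$, we obtain
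\begin{equation}\label{u0}
u_0:=u-\alpha'w^2=\gamma t_0+\gamma'w+y_2+r_1(\beta+t_0/w)+(\text{terms of negative degree}).
\end{equation}
There is a chart $\chart{u_0}{v_0}w{t_0}$.

If $\delta t_0>1$, then \eqref{u0} gives $\delta u_0=\delta t_0$, and both $u_0$ and $t_0$ are reduced with respect to $w$. By Lemma \ref{local}(iii), one of $\C[w,u_0]$ and $\C[w,t_0]$ contains an element of degree $\delta t_0-1$, which lies strictly between $0$ and $1$. This contradicts Lemma \ref{para}(i). So $\delta t_0<1$ and $\delta u_0\leq1$. If $\delta u_0$ is rational, then $u_0$ is the required multiplier, by Step 2.

Suppose that $\delta u_0$ is not rational. Then $\gamma'=0$ and $\delta(u_0-\gamma t_0)=\delta y_2$. If $\delta t_0=\delta u_0$, then $\delta v_0=2\delta u_0-1$ is smaller than $\delta u_0$ and independent of it. Lemma \ref{local}(iii) at $v_0$ would give $\delta u_0-\delta v_0\in\N\,\delta u_0+\N\,\delta v_0$, which is impossible. Hence $\delta y_2=\max(\delta u_0,\delta t_0)$. Since $\delta y_2$ is rational, we get $\delta t_0=\delta y_2\leq1/2$ and $t_0\in\cB$.

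We claim that $wt_0$ is a multiplier. The form $\Phi'-du_0\wedge d(t_0/w)$ is regular. Using $u_0t_0-v_0w=1$, we compute
\[
wt_0\,du_0\wedge d(t_0/w)=t_0\,du_0\wedge dt_0-t_0\,dv_0\wedge dw+v_0\,dt_0\wedge dw+dt_0\wedge dw/w.
\]
The last term has degree at most $\mu_it_0$, which is less than $\mu_i(wt_0\Phi)$ by \eqref{negl}. This proves the claim. As $\delta(wt_0)\leq3/2$, the proof is complete.\qed

\section{Proof of Theorem \ref{main} and Corollary \ref{gap}}\label{s6}

Until \S\ref{examples}, we fix $f\in\Tame(Q)$ with $\lambda:=\lambda_1(f)\notin\Z$, and we use the path $(c_i)$ and the set $\cO$ of \S\ref{axis}.

\subsection{Convergence of ratios}

Let $\mu\in\cO$. There is a constant $C$ with $\mu(F\circ f)\leq C\mu F$ for all nonzero $F\in R$. By Proposition \ref{incr}, the ratios $\mu c_{i+1}/\mu c_i$ are therefore bounded for large $i$.

By the same proposition, every $F\in R$ satisfies an equation $\sum_jp_jF^j=0$, where the $p_j$ are polynomials in the $c_i$ and are not all zero in $R$. Composing with $f^n$ and using (A1), we get $\mu(F\circ f^n)\leq\max_j\mu(p_j\circ f^n)$. Hence
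\begin{equation}\label{bound}
\mu(F\circ f^n)\leq C_F\,\mu(c_0\circ f^n)\qquad(n\geq0).
\end{equation}
In particular, $\mu(c_0\circ f^n)^{1/n}$ tends to $\lambda$.

We say that $\mu$ is \textbf{generic} if the weights $\alpha=(\mu u,\mu v,\mu w)\in\R^3$ in its chart are independent over $\Q$. A positive element $\theta$ of their $\Q$-span is then uniquely of the form $\langle e,\alpha\rangle$ with $e\in\Q^3$, and we put $\sigma(\theta)=e/\theta\in\R^3$. Thus $\sigma(\theta+\theta')$ is the barycenter of $\sigma(\theta)$ and $\sigma(\theta')$ with masses $\theta$ and $\theta'$. Also, $\sigma(\mu F)$ is the gradient of $\log\mu F$ with respect to $\alpha$.

\begin{lem}\label{direction}
For every generic $\mu\in\cO$, the sequence $\sigma(\mu c_i)$ has a limit $\sigma_\infty(\mu)$ as $i\to+\infty$.
\end{lem}

\begin{proof}
Let $(a_i)$ be the straightened path for $\mu$. By \eqref{ac}, the ratios $\mu a_i/\mu a_{i+1}$ are bounded below by some $\varepsilon\in(0,1)$, and it suffices to show that $\sigma(\mu a_i)$ converges. This sequence changes only at turns, so we may assume that there are infinitely many. Let $(B_j,L_j)$ be the attached pairs. By \eqref{nested}, the segments $I_j=[\sigma(B_j),\sigma(L_j)]$ are nested.

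At the turn of index $j+1$ we have $B_{j+1}=\mu u+\mu P$, where $\sigma(\mu u)=\sigma(B_j)$, $\sigma(\mu P)\in I_j$ and $\mu u\geq\varepsilon B_{j+1}$. So $\sigma(B_{j+1})$ is at distance at least $\varepsilon|I_j|$ from $\sigma(L_j)$. Since it is an endpoint of $I_{j+1}\subset I_j$, we get
\[
|I_j|-|I_{j+1}|\geq\varepsilon\,\|\sigma(B_{j+1})-\sigma(B_j)\|.
\]
The jumps are therefore summable.
\end{proof}

We say that $F\in R\setminus\C$ \textbf{follows the path} if $\sigma(\mu(F\circ f^n))\to\sigma_\infty(\mu)$ for every generic $\mu\in\cO$. By Lemma \ref{direction}, each $c_i$ follows the path.

\begin{lem}\label{ratio}
If $F$ follows the path, then $\mu(F\circ f^{n+1})/\mu(F\circ f^n)\to\lambda$ for every $\mu\in\cO$.
\end{lem}

\begin{proof}
Call two real monomial degree functions $\mu,\mu'$ equivalent if $\mu(F\circ f^n)/\mu'(F\circ f^n)$ has a positive limit which is the same for all $F$ following the path.

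Fix a chart $M$ having $c_i$ as an entry. Take generic weights for which $c_i$ has strictly the least weight, and any other positive weights for which $c_i$ has the least weight, ties being allowed. All but countably many points of the segment between them define generic elements of $\cO$. On this segment the functions $\log\mu(F\circ f^n)$ are uniformly Lipschitz. Their derivatives converge almost everywhere, to a limit independent of $F$. By dominated convergence, the two endpoints are equivalent. So all these degree functions are equivalent to $\deg_M$, the one whose weights are all equal to $1$.

Two charts with upper left entry $c_i$ which differ by a move define the same degree function for the weights $(1,2,N)$, when $N$ is large. By Proposition \ref{bfl}(ii), the $\deg_M$ are thus equivalent for all charts $M$ containing $c_i$. Some chart contains both $c_i$ and $c_{i+1}$, so all elements of $\cO$ are equivalent.

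If $\mu\in\cO$, then $F\mapsto\mu(F\circ f)$ also belongs to $\cO$. So the ratio in the statement has a limit independent of $F$. Taking $F=c_0$ shows that this limit is $\lambda$.
\end{proof}

\subsection{A limit degree function}

Let $\mu\in\cO$ and let $\cU$ be a nonprincipal ultrafilter on $\N$. Define $\delta F$ to be the class of the sequence
\[
\big(\mu(F\circ f^n)/\mu(c_0\circ f^n)\big)_{n\in\N}
\]
in the ultrapower $\R^\N/\cU$, which is an ordered field. Strict inequalities pass to the ultrapower, so $\delta$ is admissible, and $\delta c_i$ is strictly increasing on $\Z$.

By \eqref{bound}, each $\delta F$ has a standard part $\st\delta F\in\R$, namely the limit of the sequence along $\cU$. By Lemma \ref{ratio},
\begin{equation}\label{std}
\st\delta c_{jm}=\lambda^j\qquad(j\in\Z).
\end{equation}

Let us check (D). We show that every vertex is the end of an increasing path which is infinite to the left. This holds for $c_0$. Suppose that it holds for a vertex $c'_0$, with path $(c'_i)_{i\leq0}$, and let $t_0$ be a neighbor of $c'_0$. If $\delta t_0>\delta c'_0$, we extend the path. Otherwise the band of $t_0$ gives an increasing path $(t_i)$. If it stops at $l>-\infty$, then $t_l$ is on the line of $\{c'_{l-1},c'_l\}$. So $t_l$ is either $c'_{l-1}$ or a neighbor of $c'_{l-1}$ of larger degree, and we continue along $(c'_i)$. Since $\cG$ is connected, (D) holds.

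Let $(a_i)_{i\in\Z}$ be the straightened path for $\delta$.

\subsection{The possible dynamical degrees}

\textbf{Step 1}: $\lambda$ is irrational. Suppose that $\lambda\in\Q$. Since $\lambda\notin\Z$, no finitely generated subgroup of $\R$ contains $\theta\lambda^j$ for a fixed $\theta\neq0$ and all large $j$. The values of $\mu$ lie in such a subgroup, so $\mu c_{(n+1)m}\neq\lambda\,\mu c_{nm}$ for infinitely many $n$. Choose $\cU$ containing the set of these $n$.

Then $\delta c_m\neq\lambda\,\delta c_0$. By \eqref{std}, the degrees $\delta c_0$ and $\delta c_m$ are independent over $\Q$. By \eqref{ac}, the path $(a_i)$ has a turn. Applying Theorem \ref{turn} to this turn and the following ones, we see that all later $\delta a_i$ lie in its lattice $\Gamma$. So $\lambda^j\in\st\Gamma$ for all large $j$, a contradiction.

\smallskip
\textbf{Step 2}: $\lambda$ is quadratic. Let $\mu$ and $\cU$ be arbitrary again. By \eqref{std}, \eqref{ac} and Step 1, the path $(a_i)$ has turns with arbitrarily negative indices. By Theorem \ref{turn}, the lattices of all its turns span the same two-dimensional $\Q$-vector space $V$.

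Each $c_i$ is the end of a direct path which agrees with $(a_j)$ far to the left. Theorem \ref{turn} applied along this path shows that $\delta F\in V$ for every nonzero $F$ in a plane at $c_i$. In particular, $\st V$ contains all powers of $\lambda$. So $\lambda$ is quadratic, $\st\colon V\to\Q(\lambda)$ is an isomorphism of ordered groups, and $(\delta c_0,\delta c_m)$ is a basis of $V$.

\smallskip
\textbf{Step 3}: periodicity. Let $F$ be a nonconstant element of a plane at some $c_i$. For any generic $\mu\in\cO$ and any $\cU$, Step 2 gives $q_0,q_1\in\Q$, not both zero, such that
\[
\mu(F\circ f^n)=q_0\,\mu c_{nm}+q_1\,\mu c_{(n+1)m}
\]
for all $n$ in a set belonging to $\cU$. Since $q_0+q_1\lambda\neq0$, the sequence $\sigma(\mu(F\circ f^n))$ tends to $\sigma_\infty(\mu)$ along $\cU$. As $\cU$ is arbitrary, $F$ follows the path.

Now fix $\mu$ and $\cU$, and identify $V$ with $\Q(\lambda)$. By Lemma \ref{ratio},
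\[
\delta(F\circ f)=\lambda\,\delta F\qquad\text{for every nonzero $F$ in a plane at some $c_i$.}
\]
Whether an edge $c_i\to t$ is direct depends only on the degrees of the neighbors $t$ and $t-c_iP$ of $c_i$. So the straightening is periodic: $a_{i+m}=a_i\circ f$ as vertices.

The supports of the edges of $(a_i)$ are planes at the $c_j$. We may thus choose them, and the variables of \S\ref{adapted}, periodically. Composition with $f$ then carries the weighted degrees attached to a turn to those attached to the translated turn, up to the factor $\lambda$. Hence the choice of $H$ is periodic as well. If there are $r\geq1$ turns in a period, the attached pairs satisfy
\[
(B_{j+r},L_{j+r})=(\lambda B_j,\lambda L_j).
\]

\smallskip
\textbf{Step 4}: conclusion. Write $(B,L)=(B_0,L_0)$. By \eqref{nested}, multiplication by $\lambda$ preserves $\Z B+\Z L$. So $\lambda$ is a quadratic integer. Let $\lambda'$ be its conjugate, so that $(\lambda B)\wedge(\lambda L)=\lambda\lambda'\,B\wedge L$. Applying Theorem \ref{compare} $r$ times leaves two cases.

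If $(\lambda L,\lambda B)\succ(B,L)$, then $-\lambda\lambda'=m_1m_2$, and multiplying the two inequalities gives $m_1m_2<\lambda^2$. So $\lambda+\lambda'>0$, and $\lambda$ is as in Theorem \ref{main}(ii).

If $(\lambda B,\lambda L)\succ(B,L)$, then $\lambda\lambda'=m_1m_2$, and $m_1,m_2<\lambda$ because $\lambda$ is irrational. So $\lambda'<m_1<\lambda$, which gives $m_1^2-(\lambda+\lambda')m_1+m_1m_2<0$. Hence $\lambda+\lambda'>m_1+m_2$, and $\lambda$ is as in Theorem \ref{main}(iii).

\subsection{Realization}\label{examples}

For integers $a\geq1$ and $b\geq0$ with $a+b\geq2$, put $P=x_1^{a-1}x_2^b$ and
\[
h_{a,b}=(x_1P-x_3,\ x_1,\ x_2P-x_4,\ x_2).
\]
This map is tame, since it is a move followed by an element of $\mathrm{O}_4$.

Suppose that the degrees $d_1,\dots,d_4$ of the components of a tame automorphism $g$ satisfy $d_2,d_3\leq d_1$. Since $ad_1+bd_2>d_3$, the first component of $h_{a,b}\circ g$ has degree $d_1'=ad_1+bd_2$. The second and fourth have degrees $d_2'=d_1$ and $d_4'=d_2$. By \eqref{par}, $d_3'=d_1'+d_2-d_1\leq d_1'$. So the hypothesis is preserved, and $(d_1,d_2)$ is multiplied by the matrix
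\[
M_{a,b}=\begin{pmatrix}a&b\\1&0\end{pmatrix}.
\]
Starting from the identity, we see that the dynamical degree of a product of maps $h_{a,b}$ is the spectral radius of the corresponding product of matrices.

The identity and the maps $h_{a,0}$ realize the positive integers. The map $h_{a,b}$ realizes the number in (ii). The matrix $M_{a,b}M_{1,c}$ has trace $a+b+c$ and determinant $bc$, so $h_{a,b}\circ h_{1,c}$ realizes the number in (iii). This completes the proof of Theorem \ref{main}.

\begin{proof}[Proof of Corollary \ref{gap}]
The number in (ii) equals $\varphi$ for $a=b=1$, and is at least $2$ otherwise. The polynomial in (iii) takes the value $-ac$ at $a+b$, so its largest root exceeds $2$. This proves the first assertion.

If the degree growth of $f$ is neither bounded nor linear, then $\lambda_1(f)$ and $\lambda_1(f^{-1})$ are larger than $1$ by \cite[Theorem 1]{Da}. Hence $\deg(f^{\pm n})\geq\lambda_1(f^{\pm1})^n\geq\varphi^n$. Finally, the map in the statement is $h_{1,1}$, and the degrees of its iterates are the Fibonacci numbers $2,3,5,8,\dots$
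\end{proof}

\end{document}
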